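\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\br}{\langle}
\newcommand{\kt}{\rangle}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{stm}[1]{\begin{itemize}\item[]{\bf #1:}}{\end{itemize}}
\newenvironment{pf}{\par\noindent{\bf Proof:}}{~~$\square$\par\medskip}

\begin{document}

\title{Complete Classification of the Invariant Inner Products for Klein-Gordon Type Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all invariant positive-definite inner products on the space of finite-energy, or of smooth, solutions of $\ddot\psi+D\psi=0$, where $D$ is an arbitrary time-independent self-adjoint operator. Nothing is assumed about the spectrum of $D$ or about the continuity of the inner product. Such inner products exist exactly when $D$ is nonnegative and injective. Each of them is the sum of a term of the type found by Mostafazadeh and finitely many singular terms attached to points of the essential spectrum of $D$. Mostafazadeh's formula is therefore exhaustive if and only if $D$ has compact resolvent. The main step is to show that no nonzero linear functional on the solution space transforms under time translations by a discontinuous character. For the massive Klein-Gordon equation we also prove that Poincar\'e invariance alone forces an inner product to belong to the known two-parameter family, even on the solutions with compactly supported Cauchy data.
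\end{abstract}

\section{Introduction}

A probability interpretation for a linear field equation requires a conserved positive-definite inner product on its solutions. For the Klein-Gordon and Wheeler-DeWitt equations the obvious conserved form is indefinite, and one has to look for others. In order to select one of them on physical grounds, one first needs to know all of them.

Mostafazadeh \cite{m1} studied this question for the Klein-Gordon type equations
\begin{equation}
\ddot\psi+D\psi=0,
\label{eq}
\end{equation}
where $D$ is a self-adjoint operator in a Hilbert space $\tilde\cH$. His main result, Theorem~VI of \cite{m1}, concerns a time-independent $D$ with a positive, discrete, and nondegenerate spectrum. It gives the general invariant inner product as
\begin{equation}
\tfrac12\Big[\br\psi_1|L_+\psi_2\kt+\br\dot\psi_1|L_+D^{-1}\dot\psi_2\kt
+i\br\psi_1|L_-D^{-1/2}\dot\psi_2\kt-i\br\dot\psi_1|L_-D^{-1/2}\psi_2\kt\Big],
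\label{old}
\end{equation}
where $A_\pm=L_+\pm L_-$ are positive operators commuting with $D$. In the same paper the formula is carried over to degenerate and continuous spectra, and its relativistically invariant instances, which include Woodard's inner product \cite{woodard}, are identified. For later developments see \cite{m2,mz,review,sem}.

In these works the inner product is represented from the outset by a metric operator, which is then expanded in modes. This amounts to a continuity assumption. It is not an innocent one, for the physical topology of the solution space is precisely what the unknown inner product is meant to supply. Other uniqueness theorems also impose conditions beyond invariance, such as compatibility with the symplectic form and positivity of the energy \cite{kay}, or adjointness relations for an algebra of observables \cite{rendall}.

In this article we solve the classification problem without spectral or continuity assumptions. The answer is Theorem~III. Every invariant inner product is the sum of a term of type (\ref{old}) and finitely many terms
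\[
\sigma_j\big(\lambda_j\psi_1+i\dot\psi_1,\ \lambda_j\psi_2+i\dot\psi_2\big),
\]
where $\lambda_j^2$ lies in the essential spectrum of $D$ and $\sigma_j$ is a discontinuous nonnegative form that vanishes on the range of $D-\lambda_j^2$. Every finite set of such frequencies $\lambda_j$ occurs. Thus (\ref{old}) is the complete answer exactly when $D$ has compact resolvent. It is not the complete answer for the free Klein-Gordon equation, but we show that there the singular terms are eliminated by Poincar\'e invariance.

The closest mathematical work belongs to the theory of automatic continuity \cite{j67,vrbova,sinclair,ln}. Johnson \cite{j85} showed that discontinuous intertwiners between bounded Banach modules over an abelian group are tied to submodules on which the group acts by scalars, and to discontinuous covariant linear functionals. We use his type of argument. It treats $\R$ as a discrete group, so that it leaves us with functionals that transform by arbitrary, possibly nonmeasurable, characters of $\R$. The functionals belonging to the trivial character were studied, for translations of $L^2$ functions, by Meisters and Schmidt \cite{ms}, Meisters \cite{me73}, and Nillsen \cite{nillsen}. In particular, discontinuous ones are known to exist on $L^2(\R)$. Our Theorem~I determines the functionals belonging to every character, for every group of polynomial growth on a Hilbert space. Its essential part, which to our knowledge is new, is that discontinuous characters never occur.

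Section~2 adapts the required facts from automatic continuity to our setting. Section~3 treats covariant functionals and derives a structure theorem for invariant forms. Section~4 contains the classification for Eq.~(\ref{eq}). Sections~5 and~6 deal with the Klein-Gordon and Wheeler-DeWitt equations, and Section~7 contains concluding remarks.

\section{Invariant Forms and Their Discontinuities}

By a \emph{form} on a complex vector space $V$ we mean an everywhere defined, nonnegative, sesquilinear form $q$, antilinear in its first argument. We write $q(v)=q(v,v)$ and call $q$ an \emph{inner product} if $q(v)>0$ for $v\ne0$. Given a one-parameter group $U_t$ of linear maps of $V$, we call $q$ \emph{invariant} if $q(U_tv)=q(v)$ for all $t$ and $v$.

Let $q$ be invariant, let $\cK$ be the completion of $V$ modulo the null vectors of $q$, and let $\theta:V\to\cK$ be the canonical map. Then $\theta$ has dense range, $q(v)=\|\theta v\|^2$, and there is a group of unitary operators $W_t$ on $\cK$ with $W_t\theta=\theta U_t$. At this stage $W_t$ is not known to be measurable in $t$. The spectral theorem therefore reads
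\[
W_t=\int_\B\chi(t)\,dE(\chi),
\]
where $\B$ is the compact group of all characters $\chi:\R\to U(1)$, continuous or not, with the topology of pointwise convergence, and $E$ is a regular projection-valued measure.

We shall use the following elementary fact.
\begin{itemize}
\item[$(*)$] Let $\rho$ be a finite positive Borel measure on the torus $U(1)^l$, and let $O$ be open. If for every $z\in O$ the ball of radius $\epsilon$ about $z$ has measure $o(\epsilon^l)$ as $\epsilon\to0$, then $\rho(O)=0$.
\end{itemize}
Indeed, otherwise $O$ contains a closed cube of positive measure. Dividing it into $2^l$ equal closed cubes, keeping a heaviest one, and iterating, we arrive at a point where the hypothesis fails.

We call $(V,U)$ a \emph{tempered system} if $V$ is a Fr\'echet space whose topology is defined by an increasing sequence of inner-product norms $\|\cdot\|_k$, the group $U_t$ is strongly continuous, and
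\begin{equation}
\|U_tv\|_k\le C_k(1+|t|)^\nu\|v\|_k
\label{temp}
\end{equation}
with an integer $\nu\ge0$ independent of $k$. The norms may all coincide, in which case $V$ is a Hilbert space. The Hamiltonian is $Hv=i\frac{d}{dt}U_tv|_{t=0}$, defined where the derivative exists. In this section and the next, $(V,U)$ is a tempered system.

A function $f$ on $\B$ will be called \emph{smooth} if $f(\chi)=f_0(\chi(t_1),\dots,\chi(t_l))$ for some rationally independent $t_1,\dots,t_l$ and some $f_0\in C^\infty(U(1)^l)$. Finitely many smooth functions can be written with the same $t_i$, because finitely generated subgroups of $\R$ are free. The map $\chi\mapsto(\chi(t_i))_i$ is open and onto, so $\supp f$ is the inverse image of $\supp f_0$. By (\ref{temp}), the Fourier series
\[
f(U):=\sum_{c\in\Z^l}\hat f_0(c)\,U_{c_1t_1+\dots+c_lt_l}
\]
defines a homomorphism from the algebra of smooth functions to the continuous operators on $V$. We put $f(W):=\int f\,dE$. The identity $\theta f(U)=f(W)\theta$ holds when $f_0$ is a trigonometric polynomial, but we cannot pass to limits in it.

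The discontinuity of $\theta$ is measured by its \emph{separating space}
\[
\fS:=\{\xi\in\cK:\ \theta v_n\to\xi\text{ for some sequence }v_n\to0\}.
\]
This is a closed $W$-invariant subspace. By a standard consequence of the closed graph theorem (see, e.g., \cite{sinclair}), for a bounded operator $G$ on $\cK$,
\begin{equation}
G\theta\text{ is continuous}\quad\Longleftrightarrow\quad G\fS=0.
\label{sep}
\end{equation}
The next two lemmas are variants of known results \cite{j67,vrbova,ln,j85}. We prove them because we need them for Fr\'echet spaces and unbounded groups.

\begin{stm}{Lemma 1}
If $f$ and $g$ are smooth and have disjoint supports, then $g(W)\theta f(U)=0$.
\end{stm}
\begin{pf}
Write $f$ and $g$ with the same $t_1,\dots,t_l$. Let $\rho$ be the joint spectral measure of $W_{t_1},\dots,W_{t_l}$ in the vector $\xi=\theta f(U)v$. For $z\notin\supp f_0$, the function $p_0(w)=(\sum_i|w_i-z_i|^2)^l$ is a trigonometric polynomial and $f_0/p_0$ is smooth. Hence $\xi=p(W)\theta\,(f/p)(U)v$, and the ball of radius $\epsilon$ about $z$ has $\rho$-measure $O(\epsilon^{4l})$. By $(*)$, $\rho$ is carried by $\supp f_0$, where $g_0$ vanishes.
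\end{pf}

\begin{stm}{Lemma 2}
There are finitely many distinct characters $\chi_1,\dots,\chi_N\in\B$, $N\ge0$, such that $\fS$ is the orthogonal sum of nonzero subspaces on which $W_t$ equals $\chi_1(t),\dots,\chi_N(t)$, respectively.
\end{stm}
\begin{pf}
We must show that the support $\Sigma$ of the restriction of $E$ to $\fS$ is finite. If it is infinite, there are pairwise disjoint open sets $O_1,O_2,\dots$ each of which meets $\Sigma$. Choose smooth $f_n$ and $g_n$ supported in $O_n$ such that $0\le g_n\le1$, $g_n=1$ at a point of $\Sigma$, and $f_n=1$ near $\supp g_n$. Lemma~1, applied to $1-f_n$ and $g_n$, gives
\begin{equation}
g_n(W)\theta=g_n(W)\theta f_n(U).
\label{loc}
\end{equation}
Since $g_n(W)\fS\ne0$, the map $g_n(W)\theta$ is discontinuous. We can thus find $v_n$ with $\|f_n(U)v_n\|_n\le2^{-n}$ and $\|g_n(W)\theta v_n\|\ge n$. The series $v=\sum_nf_n(U)v_n$ converges in $V$, and $f_n(U)v=f_n(U)^2v_n$. Repeated use of (\ref{loc}) gives $g_n(W)\theta v=g_n(W)\theta v_n$. Hence $\|\theta v\|\ge n$ for all $n$, which is absurd.
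\end{pf}

\section{Covariant Functionals}

A linear functional $\ell$ obeys $\ell(U_tv)=\chi(t)\ell(v)$ for all $t$ and $v$ if and only if it vanishes on
\[
\Delta_\chi:=\operatorname{span}\{U_tv-\chi(t)v:\ t\in\R,\ v\in V\},
\]
where only finite linear combinations are allowed. To compute $\Delta_\chi$ we shall divide by the trigonometric polynomials
\[
P_F(\lambda):=\sum_{t\in F}|e^{-i\lambda t}-\chi(t)|^2,\qquad F\subset\R\text{ finite}.
\]
By Kronecker's theorem $\inf_\lambda P_F=0$ for every $F$ and every character $\chi$, so this is a small-divisor problem. For $\chi=1$ it is solved by choosing $F$ at random \cite{ms}. For a nonmeasurable $\chi$ we cannot average over $F$. Instead we choose $F$ in two stages, in a way that succeeds whatever the values of $\chi$ are.

Let $\T=\R/\Z$. For $x\in\T^l$, let $|x|$ be the maximum norm of a shortest representative of $x$ in $\R^l$.

\begin{stm}{Lemma 3}
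Let $\gamma:\T\to\T$ be an arbitrary map, $a$ a positive integer, and $(m_n)_{n\in\Z}$ a summable sequence of positive numbers. Then there are a finite set $F_0\subset\T$ and an $R>0$ such that
\[
\sum_{|n|\ge R}m_n\Big(\max_{t\in F_0}|nt-\gamma(t)|\Big)^{-a}<\infty .
\]
\end{stm}
\begin{pf}
\emph{First stage.} Put $b=4(a+1)$ and $l=b+1$. The function $|x|^{-b}$ is integrable on $\T^l$, and multiplication by a nonzero integer preserves Haar measure. We can therefore fix $t=(t_1,\dots,t_l)\in\T^l$ with
\[
\sum_{n\ne n'}m_nm_{n'}|(n-n')t|^{-b}<\infty.
\]
This condition does not involve $\gamma$. Let $x_n=(nt_i-\gamma(t_i))_i\in\T^l$. Since $x_n-x_{n'}=(n-n')t$, at most one $x_n$ is zero, and there is a constant $C$ such that for all $j\ge1$,
\begin{equation}
\sum_{n\ne n',\ |x_n|,|x_{n'}|\le2^{-j}}m_nm_{n'}\le C\,2^{-bj}.
\label{pair}
\end{equation}
In each nonempty shell $S_j=\{n:2^{-j-1}<|x_n|\le2^{-j}\}$ select an element $\bar n_j$ of largest weight $m_n$, and let $M_j$ be the total weight of the other elements. For every $n\in S_j$ the weight of $S_j\setminus\{n\}$ is at least $M_j$. So (\ref{pair}) gives $M_j^2\le C2^{-bj}$, and the unselected elements contribute at most $\sum_j2^{a(j+1)}M_j<\infty$ to $\sum m_n|x_n|^{-a}$. The selected elements with $m_{\bar n_j}\le2^{-(a+1)j}$ also make a finite contribution.

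If only finitely many selected elements remain, we take $F_0=\{t_1,\dots,t_l\}$. Otherwise list them as $n_k=\bar n_{j_k}$ with $j_1<j_2<\cdots$. From $m_{n_k}m_{n_{k+1}}\le C2^{-bj_k}$ and $m_{n_k}>2^{-(a+1)j_k}$ we get
\begin{equation}
2^{-(a+1)j_{k+1}}<m_{n_{k+1}}\le C\,2^{-3(a+1)j_k}.
\label{sparse}
\end{equation}
After discarding finitely many terms and renumbering, we may thus assume $j_1\ge10$ and $j_{k+1}\ge2j_k$. In particular $j_k\ge10k$.

\emph{Independence.} We claim that a finitely supported sequence of integers $c_k$ with
\begin{equation}
|c_k|\le8^k,\qquad\sum_kc_k=0,\qquad\sum_kc_kn_k=0
\label{rel}
\end{equation}
is zero. Let $y_k\in\R^l$ be a shortest representative of $x_{n_k}$. Then (\ref{rel}) implies $\sum c_ky_k\in\Z^l$. In the maximum norm we have $8^k|y_k|\le2^{-0.7j_k}$, whence
\[
\sum_k8^k|y_k|<1,\qquad\sum_{k'>k}8^{k'}|y_{k'}|\le2^{1-1.4j_k}<2^{-j_k-1}<|y_k|.
\]
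The first inequality forces $\sum c_ky_k=0$. By the second, the first nonzero term of this sum could not be cancelled by the later ones. This proves the claim.

\emph{Second stage.} We use a product of Fej\'er kernels, as in the Bohr-Jessen proof of Kronecker's theorem \cite{bj}. For $(\tau,u)\in\T^2$ put
\[
\beta_k=n_k\tau-u-2^{-k}\in\T,\qquad
\Phi_L=\prod_{k=1}^L\ \sum_{|c|<8^k}\Big(1-\frac{|c|}{8^k}\Big)e^{2\pi ic\beta_k}\ \ge0.
\]
Expanding the product and using the claim, we find $\int_{\T^2}\Phi_L=1$ and $\int_{\T^2}\Phi_L\cos2\pi\beta_k=1-8^{-k}$ for $k\le L$. Hence the function $\sum_{k\le L}4^k(1-\cos2\pi\beta_k)$ has mean less than $1$ with respect to $\Phi_L$. The compact sets on which these functions are at most $1$ are therefore nonempty. They decrease with $L$, so they have a common point $(\tau,u)$. Since $1-\cos2\pi\beta\ge8|\beta|^2$, at this point $|\beta_k|\le2^{-k-1}$, and
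\[
2^{-k-1}\le|n_k\tau-u|\le2^{-k+1}\qquad\text{for all }k.
\]
If $\gamma(\tau)=u$, then $|n_k\tau-\gamma(\tau)|\ge2^{-k-1}$. If $\gamma(\tau)\ne u$, the same bound holds for large $k$, because $n_k\tau\to u$. By (\ref{sparse}), $\sum_km_{n_k}2^{a(k+1)}<\infty$. Thus $F_0=\{t_1,\dots,t_l,\tau\}$ has the required property.
\end{pf}

\begin{stm}{Lemma 4}
Let $\chi\in\B$, let $p$ be a positive integer, and let $\rho$ be a finite positive Borel measure on $\R$. Then there are a finite set $F\subset\R$ and an $R>0$ such that $P_F(\lambda)>0$ for $|\lambda|\ge R$ and $\int_{|\lambda|\ge R}P_F^{-p}\,d\rho<\infty$.
\end{stm}
\begin{pf}
Choose $\lambda_0$ with $\chi(2\pi)=e^{-2\pi i\lambda_0}$. Identify $\T$ with $[0,1)$ and define $\gamma$ by $\chi(2\pi t)=e^{-2\pi i(\lambda_0t+\gamma(t))}$. Let $I_n$ be the closed interval of length one centered at $n+\lambda_0$. Apply Lemma~3 with $a=2p$ and $m_n=2^{-|n|}+\rho(I_n)$, and put $F=\{2\pi\}\cup2\pi F_0$. Then
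\[
P_F(n+\lambda_0)\ge16\max_{t\in F_0}|nt-\gamma(t)|^2.
\]
For $\lambda\in I_n$ the term $t=2\pi$ gives $\sqrt{P_F(\lambda)}\ge4|\lambda-n-\lambda_0|$. As $\sqrt{P_F}$ is Lipschitz, it follows that $P_F(n+\lambda_0)\le C\,P_F(\lambda)$ on $I_n$, with $C$ independent of $n$. Both assertions follow.
\end{pf}

\begin{stm}{Theorem I}
Let $(V,U)$ be a tempered system and $\chi\in\B$. If $\chi$ is discontinuous, then $\Delta_\chi=V$. If $\chi(t)=e^{-i\lambda_0t}$ with $\lambda_0\in\R$, then $\Delta_\chi=\Ran(H-\lambda_0)$.
\end{stm}
\begin{pf}
We first transfer the problem to a space on which the group acts by multiplication, a device familiar from \cite{cw}. Let $\cF$ be the space of smooth functions $G:\R\to V$ for which
\[
w_k(\lambda):=\sum_{j=0}^{\nu+1}\|G^{(j)}(\lambda)\|_k^2
\]
is integrable for every $k$. In the Hilbert completion $V_k$ of $(V,\|\cdot\|_k)$, Plancherel's theorem defines $\check G(t)=\int e^{i\lambda t}G(\lambda)\,d\lambda$ and shows that $(1+|t|)^{\nu+1}\|\check G(t)\|_k$ is square integrable. By (\ref{temp}) and the Cauchy-Schwarz inequality,
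\[
Q(G):=\int U_t\check G(t)\,dt
\]
converges in every $V_k$. These integrals are compatible with the canonical maps $V_{k+1}\to V_k$, so they define an element of the complete space $V$. Clearly
\begin{equation}
Q(e^{-i\lambda t}G)=U_tQ(G).
\label{cov}
\end{equation}

Fix $v\in V$ and $\varphi\in C_c^\infty(\R)$ with $\int\varphi=1$, and define $G$ by $\check G(t)=\varphi(t)U_{-t}v$. Then $G\in\cF$ and $Q(G)=v$. Choose $\epsilon_k>0$ so that $d\rho=\sum_k\epsilon_kw_k\,d\lambda$ is finite, and apply Lemma~4 with $p=2\nu+4$. Its conclusion persists when $F$ is enlarged. The derivatives of $1/P_F$ of order at most $\nu+1$ are bounded by a multiple of $P_F^{-\nu-2}$. Hence $(1-h)G/P_F\in\cF$ whenever $h\in C_c^\infty(\R)$ equals $1$ near the real zeros of $P_F$. By (\ref{cov}),
\begin{equation}
v-Q(hG)=\sum_{t\in F}\big(U_t-\chi(t)\big)\big(U_{-t}-\chi(-t)\big)\,Q\big((1-h)G/P_F\big)\in\Delta_\chi.
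\label{div}
\end{equation}

Suppose that $\chi$ is discontinuous. For each real $\lambda$ there is then a $t$ with $e^{-i\lambda t}\ne\chi(t)$. By compactness of $[-R,R]$ we can enlarge $F$ so that $P_F$ has no real zero. Taking $h=0$ in (\ref{div}) gives $v\in\Delta_\chi$.

If $\chi(t)=e^{-i\lambda_0t}$, we replace $U_t$ by $e^{i\lambda_0t}U_t$ and so assume $\lambda_0=0$. The identity $U_tw-w=-iH\int_0^tU_{t'}w\,dt'$ gives $\Delta_1\subset\Ran H$. Conversely, let $v=Hw$. Add $1$ and $\sqrt2$ to $F$, so that $0$ is the only real zero of $P_F$, and take $h$ supported in $(-1,1)$. For $g\in C_c^\infty(\R)$ write $g(H)=(2\pi)^{-1}\int\check g(t)U_t\,dt$. By Fubini's theorem, $Q(hG)=h(H)v$. Now $\lambda h(\lambda)=(e^{-i\lambda}-1)g(\lambda)$ with $g\in C_c^\infty(\R)$, and an integration by parts gives $h(H)Hw=(U_1-1)g(H)w\in\Delta_1$. Together with (\ref{div}) this yields $v\in\Delta_1$.
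\end{pf}

\begin{stm}{Theorem II}
Let $q$ be an invariant form on a tempered system. The characters in Lemma~2 are $\chi_j(t)=e^{-i\lambda_jt}$ with distinct real $\lambda_j$, and
\[
q=q_0+q_1+\dots+q_N,
\]
where $q_0$ is a continuous invariant form vanishing on each $\ker(H-\lambda_j)$, and $q_j$, for $j\ge1$, is a discontinuous form vanishing on $\Ran(H-\lambda_j)$. The group $W_t$ is strongly continuous. Conversely, every such sum is an invariant form.
\end{stm}
\begin{pf}
Put $E_j=E(\{\chi_j\})$ for $j\ge1$, $E_0=1-\sum_{j\ge1}E_j$, and $q_j(v)=\|E_j\theta v\|^2$. By (\ref{sep}), $E_0\theta$ is continuous and the other $E_j\theta$ are not. For $j\ge1$ the map $E_j\theta$ is thus nonzero, and it vanishes on $\Delta_{\chi_j}$. By Theorem~I, $\chi_j$ is continuous and $q_j$ vanishes on $\Ran(H-\lambda_j)$. Since $\theta$ maps $\ker(H-\lambda_j)$ into $\Ran E_j$, the form $q_0$ vanishes on this kernel. The formula
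\[
W_t\theta v=E_0\theta U_tv+\sum_{j\ge1}e^{-i\lambda_jt}E_j\theta v
\]
proves strong continuity on a dense subspace, hence on $\cK$. The converse holds because $U_tv-e^{-i\lambda_jt}v\in\Ran(H-\lambda_j)$.
\end{pf}

\section{Klein-Gordon Type Evolution Equations}

Let $D$ be any self-adjoint operator in $\tilde\cH$, not necessarily bounded below. Put $\Lambda=(1+|D|)^{1/2}$. For real $s$, let $\cH^s$ be the associated scale of Hilbert spaces, with inner products $\br\phi_1|\phi_2\kt_s=\br\Lambda^s\phi_1|\Lambda^s\phi_2\kt$, and let $\cH^\infty=\bigcap_s\cH^s$. For $s\in\R\cup\{\infty\}$ we consider the solution space
\[
\cV^s:=\Big\{\psi\in\bigcap_{j=0}^2C^j(\R;\cH^{s-j}):\ \ddot\psi+D\psi=0\Big\}.
\]
Thus $\cV^1$ consists of the finite-energy solutions and $\cV^\infty$ of the smooth ones. Time translations act by $(U_t\psi)(t')=\psi(t+t')$. An inner product is invariant under $U_t$ precisely when the rule that expresses it through the Cauchy data gives the same value at all times. This is the invariance considered in Theorem~VI of \cite{m1}.

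When $D\ge0$ we write $\Omega=D^{1/2}$ and
\[
\psi^\pm:=\Omega\psi(0)\pm i\dot\psi(0),\qquad T_\lambda\psi:=\lambda\psi(0)+i\dot\psi(0).
\]
These vectors belong to $\cH^{s-1}$. As usual, the essential spectrum of $D$ consists of the accumulation points of its spectrum and its eigenvalues of infinite multiplicity.

\begin{stm}{Theorem III}
Let $D$ be self-adjoint and $s\in\R\cup\{\infty\}$. The space $\cV^s$ admits an invariant inner product if and only if $D\ge0$ and $\ker D=0$. In that case the invariant inner products are exactly
\begin{equation}
q(\psi_1,\psi_2)=\sum_\pm\br\psi_1^\pm|B_\pm\psi_2^\pm\kt_{r-1}
+\sum_{j=1}^N\sigma_j(T_{\lambda_j}\psi_1,T_{\lambda_j}\psi_2),
\label{main}
\end{equation}
where $r=s$ if $s$ is finite, $r$ is some real number if $s=\infty$, and:
\begin{enumerate}
\item $B_\pm$ are bounded nonnegative operators on $\cH^{r-1}$ commuting with the spectral projections of $D$;
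\item $N\ge0$ is finite, the $\lambda_j$ are distinct real numbers, $\lambda_j^2$ belongs to the essential spectrum of $D$, and $\sigma_j$ is a discontinuous form on $\cH^{s-1}$ that vanishes on $(D-\lambda_j^2)\cH^{s+1}$;
\item $\ker B_\pm=\bigoplus_{j:\,\pm\lambda_j>0}\ker(D-\lambda_j^2)$, and $\sigma_j$ is positive-definite on $\ker(D-\lambda_j^2)$.
\end{enumerate}
The pairs $(\lambda_j,\sigma_j)$, and hence the first sum in (\ref{main}), are determined by $q$. Every finite set of real numbers whose squares lie in the essential spectrum occurs as $\{\lambda_1,\dots,\lambda_N\}$.
\end{stm}

The first sum in (\ref{main}) is the expression (\ref{old}), understood in the sense of quadratic forms, with $A_\pm=4D\Lambda^{2r-2}B_\pm$. We call the other terms \emph{singular}. If no $\lambda_j^2$ is an eigenvalue, condition~3 just says that $B_\pm$ are injective.

\medskip
\begin{pf}
\emph{Step 1: Existence.} Let $q$ be an invariant inner product. If $D\phi=0$, then $\psi(t)=t\phi$ is a solution and $U_n\psi=\psi+n\phi$. Since $q(\psi+n\phi)$ does not depend on $n$, the constant solution $\phi$ has $q(\phi)=0$. So $\phi=0$.

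Next let $\phi$ have spectral support in a compact subset of $(-\infty,0)$. Put $\kappa=|D|^{1/2}$ and $\psi(t)=e^{t\kappa}\phi$. For each $z\in U(1)$, $\psi$ is the image under $U_1-z$ of the solution $e^{t\kappa}(e^\kappa-z)^{-1}\phi$. Hence $\theta\psi\in\Ran(W_1-z)$, and the spectral measure of $W_1$ in $\theta\psi$ gives mass $O(\epsilon^2)$ to the arc of radius $\epsilon$ about $z$. By $(*)$, $\theta\psi=0$, and again $\phi=0$. Thus $D\ge0$ and $\ker D=0$.

Assume these conditions from now on. The map $\psi\mapsto(\psi^+,\psi^-)$ is injective, and
\begin{equation}
(U_t\psi)^\pm=e^{\mp it\Omega}\psi^\pm.
\label{pm}
\end{equation}
So $B_\pm=1$ and $N=0$ give an invariant inner product.

\emph{Step 2: Reduction to Theorem II.} The formula
\[
\psi(t)=\cos(t\Omega)\psi(0)+\Omega^{-1}\sin(t\Omega)\dot\psi(0)
\]
identifies $\cV^s$ with $\cH^s\oplus\cH^{s-1}$ and shows that it is a tempered system with $\nu=1$. The Hamiltonian is $H(u,v)=(iv,-iDu)$, with domain $\cH^{s+1}\oplus\cH^s$. We decompose $q=q_0+\sum_jq_j$ as in Theorem~II.

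\emph{Step 3: The continuous term.} The form $q_0$ extends to a bounded invariant form on $\cV^r$, with $r$ as in the statement. Let $\Pi_\epsilon$ be the spectral projection of $\Omega$ for $[\epsilon,\infty)$, where $\epsilon>0$. The map $\psi\mapsto(\psi^+,\psi^-)$ is a topological isomorphism of $\Pi_\epsilon\cV^r$ onto $\Pi_\epsilon\cH^{r-1}\oplus\Pi_\epsilon\cH^{r-1}$. On the latter space $q_0$ is given by a bounded nonnegative operator. By (\ref{pm}) this operator commutes with the spectral projections of $\Omega\oplus(-\Omega)$. It is therefore of the form $B_+^\epsilon\oplus B_-^\epsilon$, with $B_\pm^\epsilon$ commuting with the spectral projections of $\Omega$. These operators extend one another as $\epsilon$ decreases. Evaluating $q_0$ on the Cauchy data $(0,\phi)$ gives
\[
\br\phi|(B_+^\epsilon+B_-^\epsilon)\phi\kt_{r-1}\le C\|\phi\|_{r-1}^2
\]
with $C$ independent of $\epsilon$. Since $\ker D=0$, we have $\Pi_\epsilon\to1$ strongly. Hence $q_0$ is the first sum in (\ref{main}), and condition~1 holds.

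\emph{Step 4: The singular terms.} The equation $(H-\lambda)(u,v)=(f,g)$ is equivalent to the pair $v=-i(f+\lambda u)$, $(D-\lambda^2)u=\lambda f+ig$. Therefore
\[
\Ran(H-\lambda)=T_\lambda^{-1}(Y_\lambda),\qquad Y_\lambda:=(D-\lambda^2)\cH^{s+1}.
\]
The map $T_\lambda:\cV^s\to\cH^{s-1}$ is continuous and has a continuous right inverse. So the discontinuous forms vanishing on $\Ran(H-\lambda)$ are exactly the forms $\sigma(T_\lambda\cdot,T_\lambda\cdot)$ with $\sigma$ discontinuous and vanishing on $Y_\lambda$.

On the spectral subspace where $|D-\lambda^2|>1$, the map $D-\lambda^2:\cH^{s+1}\to\cH^{s-1}$ is bijective. On the complementary subspace all the spaces of the scale coincide, and $D-\lambda^2$ is a bounded self-adjoint operator. Its range has finite codimension exactly when it is Fredholm, that is, when $\lambda^2$ is outside the essential spectrum. In that case $Y_\lambda$ is closed and of finite codimension, so every form vanishing on it is continuous. This proves condition~2.

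If instead $\lambda^2$ is in the essential spectrum, there is a sequence $\phi_n\to0$ in $\cH^{s-1}$ that is linearly independent modulo $Y_\lambda$. Using a Hamel basis we obtain a linear functional $\ell_\lambda$ that vanishes on $Y_\lambda$ and has $\ell_\lambda(\phi_n)=1$. It is discontinuous.

\emph{Step 5: Definiteness.} The space $\ker(H-\lambda)$ consists of the modes $\psi=e^{-i\lambda t}\phi$ with $D\phi=\lambda^2\phi$, and it is zero for $\lambda=0$. For such a mode with $\pm\lambda>0$,
\[
\psi^\pm=2|\lambda|\phi,\qquad\psi^\mp=0,\qquad T_\lambda\psi=2\lambda\phi,
\]
and $\psi\in\Ran(H-\lambda')$ for all $\lambda'\ne\lambda$. Since $q_0$ vanishes on the modes of frequency $\lambda_j$, the kernel of $B_\pm$ contains the sum in condition~3. On these modes $q(\psi)=4\lambda_j^2\sigma_j(\phi)$, so $\sigma_j$ is definite on $\ker(D-\lambda_j^2)$.

Suppose that $\ker B_\pm$ were larger. Being invariant under the spectral projections, it would contain a vector $\phi\ne0$ whose spectral support for $\Omega$ is a compact subset of $(0,\infty)\setminus\{\pm\lambda_1,\dots,\pm\lambda_N\}$, the sign being that of $B_\pm$. The solution $\psi=e^{\mp it\Omega}\phi$ would satisfy $q_0(\psi)=0$. It would also be the image under $H-\lambda_j$ of $e^{\mp it\Omega}(\pm\Omega-\lambda_j)^{-1}\phi$, for each $j$. Then $q(\psi)=0$, a contradiction. This proves condition~3.

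Conversely, assume conditions 1--3. By (\ref{pm}) and Theorem~II, (\ref{main}) is an invariant form. If $q(\psi)=0$, then $\psi^\pm\in\ker B_\pm$. Hence $\psi=\sum_je^{-i\lambda_jt}\phi_j$ with $D\phi_j=\lambda_j^2\phi_j$, and $0=q(\psi)=\sum_j4\lambda_j^2\sigma_j(\phi_j)$ gives $\psi=0$.

\emph{Step 6: Uniqueness and realization.} For $q$ as in (\ref{main}) and real $\lambda$, consider
\[
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau e^{i\lambda t}q(\psi,U_t\psi)\,dt.
\]
The first sum in (\ref{main}) contributes $\sum_\pm\br\psi^\pm|B_\pm1_{\{\pm\lambda\}}(\Omega)\psi^\pm\kt_{r-1}$. This is continuous in $\psi$, and by condition~3 it vanishes when $\lambda$ is one of the $\lambda_j$. The $j$-th singular term contributes $\sigma_j(T_{\lambda_j}\psi)$ if $\lambda=\lambda_j$ and zero otherwise. Thus the $\lambda_j$ are the values of $\lambda$ for which the limit is discontinuous in $\psi$, and for these values the limit determines $\sigma_j$.

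To realize a given finite set of frequencies, let $B_\pm$ be the orthogonal projections with the kernels prescribed in condition~3, and let $\sigma_j(\phi)=\|1_{\{\lambda_j^2\}}(D)\phi\|^2+|\ell_{\lambda_j}(\phi)|^2$.
\end{pf}

We can now state exactly when (\ref{old}) is exhaustive, and when the solution space is itself a Hilbert space, without being completed.

\begin{stm}{Theorem IV}
Let $D\ge0$ and $\ker D=0$.
\begin{enumerate}
\item All invariant inner products on $\cV^s$ are free of singular terms if and only if $D$ has compact resolvent.
\item For finite $s$, the space $\cV^s$ is complete in some invariant inner product if and only if $D\ge c$ for some $c>0$. In that case, all complete invariant inner products are free of singular terms if and only if no eigenvalue of $D$ lies in its essential spectrum.
\end{enumerate}
\end{stm}
\begin{pf}
The first assertion follows from Theorem~III, since the essential spectrum is empty exactly when the resolvent is compact.

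Let $q$ be complete. Then $\theta$ is bijective, so the nonzero space $\Ran E_j$ consists of modes of frequency $\lambda_j$. Each $\lambda_j^2$ is therefore an eigenvalue lying in the essential spectrum, and $\lambda_j\ne0$. Choose $\epsilon>0$ smaller than all $|\lambda_j|$. By (\ref{main}), the space $X=(1-\Pi_\epsilon)\cV^s$ is the $q$-orthogonal complement of $\Pi_\epsilon\cV^s$, and $q=q_0$ on $X$. So $X$ is complete in the continuous inner product $q_0$. By the open mapping theorem $q_0$ defines an equivalent norm on $X$. For the Cauchy data $(\phi,0)$ in $X$ this gives $\|\phi\|\le C\|\Omega\phi\|$. Hence $D\ge c>0$.

Conversely, if $D\ge c>0$, the inner product $q_*$ with $B_\pm=1$ and $N=0$ defines the topology of $\cV^s$ and is complete. Suppose that an eigenvalue $\lambda^2$ lies in the essential spectrum, and let $\zeta\ne0$ be a mode of frequency $\lambda$. As in Step~4, there is a discontinuous functional $\ell$ vanishing on $\Ran(H-\lambda)+\C\zeta$. The map $G\psi=\psi+\ell(\psi)\zeta$ is a bijection commuting with $U_t$. Thus $q_*(G\cdot,G\cdot)$ is complete, invariant, and discontinuous.
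\end{pf}

\section{Klein-Gordon Equation}

Let $D=-\nabla^2+\mu^2$ in $L^2(\R^d)$, with $\mu>0$ and $d\ge2$. The essential spectrum is $[\mu^2,\infty)$, so singular terms occur at every frequency with $|\lambda|\ge\mu$. The relativistically invariant inner products were found in \cite{m1} by searching within the family (\ref{old}). We show that there are no others.

Besides $\cV^s$, we consider the spaces $\cV_{\rm S}$ and $\cV_{\rm c}$ of solutions with Cauchy data in the Schwartz space and in $C_c^\infty(\R^d)$, respectively. The proper orthochronous Poincar\'e group acts on all these spaces by continuous operators. For $\cV^s$ and $\cV_{\rm S}$ this is seen in momentum space, where the Fourier transforms of $\psi^\pm$ behave as scalar functions on the two sheets of the mass shell, and a boost changes the energy by a bounded factor. For $\cV_{\rm c}$ one uses in addition the finite speed of propagation.

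\begin{stm}{Theorem V}
Let $\cV$ be $\cV_{\rm c}$, $\cV_{\rm S}$, or $\cV^s$ with $\frac12\le s\le\infty$. The inner products on $\cV$ that are invariant under the proper orthochronous Poincar\'e group are exactly
\begin{equation}
q(\psi_1,\psi_2)=\frac1{4\mu}\sum_\pm a_\pm\br\psi_1^\pm|D^{-1/2}\psi_2^\pm\kt,\qquad a_\pm>0.
\label{ri}
\end{equation}
On $\cV^s$ with $s<\frac12$ there is no such inner product.
\end{stm}
\begin{pf}
Let $q$ be a Poincar\'e invariant form on any one of these spaces $\cV$, and define $\theta$ and $\cK$ as before. If $\cV=\cV_{\rm c}$, let $V_R$ be the subspace of solutions whose data are supported in $|\vec x|\le R$. In the other cases put $V_R=\cV$. Let $\fS_R\subset\cK$ be the separating space of $\theta|_{V_R}$, let $\fS$ be the closure of $\bigcup_R\fS_R$, and let $\Pi$ be the orthogonal projection onto $\fS$.

\emph{Step 1: Spatial translations act trivially on $\fS$.} Fix a coordinate plane, and let $r_\alpha$ be the rotation through the angle $\alpha$ in this plane. These rotations make $V_R$ a tempered system with $\nu=0$. Here we use the Sobolev norms or, for $\cV_{\rm S}$, the norms defined by the powers of $1-\nabla^2+|\vec x|^2$. Let $W_\alpha$ and $Z_b$ be the unitary operators on $\cK$ induced by $r_\alpha$ and by the translation through a vector $b$ of the plane. By Theorem~II, $\fS_R$ is a finite sum of subspaces on which $W_\alpha=e^{-in\alpha}$. The numbers $n$ are integers because $r_{2\pi}=1$.

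Let $\xi$ belong to one of these subspaces. Then $\br\xi|Z_b\xi\kt$ is invariant under rotations of $b$, so it equals $\Phi(|b|^2)$ for a bounded function $\Phi$. Since $Z_b\xi\in\fS_{R+|b|}$, the vector
\[
Z_{r_\alpha b}\,\xi=W_\alpha Z_bW_\alpha^{-1}\xi=e^{in\alpha}W_\alpha Z_b\xi
\]
is a trigonometric polynomial in $\alpha$. Consequently
\[
\Phi\big(2|b|^2(1-\cos\alpha)\big)=\br Z_b\xi|Z_{r_\alpha b}\xi\kt
\]
is an even trigonometric polynomial, that is, a polynomial in $\cos\alpha$. Thus $\Phi$ is a polynomial on $[0,4|b|^2]$ for every $b$, and hence on $[0,\infty)$. Being bounded, it is constant and equal to $\|\xi\|^2$. So $Z_b\xi=\xi$. Such vectors $\xi$ span $\fS_R$, and $R$ and the coordinate plane were arbitrary. This proves the assertion.

\emph{Step 2: Continuity.} Every Poincar\'e transformation maps each $V_R$ continuously into some $V_{R'}$, so $\fS$ is Poincar\'e invariant. The Lorentz images of spatial translations generate all spacetime translations, which therefore act trivially on $\fS$. Hence $\Pi\theta$ vanishes on the span $\Delta$ of the differences $\psi(\cdot+b)-\psi$, with $\psi\in\cV$ and $b\in\R^{1+d}$.

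We claim that $\Delta=\cV$. For $\cV^s$ this follows from Theorem~I, because $H$ is onto. For the other two spaces we use Meisters' formula \cite{me71}: there are real numbers $b_1,b_2$ and compactly supported distributions $u_1,u_2$ on $\R$ such that
\begin{equation}
\delta'=(\delta-\delta_{b_1})*u_1+(\delta-\delta_{b_2})*u_2.
\label{mei}
\end{equation}
Convolution with $u_i$ along any of the $1+d$ coordinate axes preserves $\cV_{\rm c}$ and $\cV_{\rm S}$. So all first derivatives of elements of $\cV$ belong to $\Delta$, and so does $\psi=\mu^{-2}(\nabla^2\psi-\ddot\psi)$.

It follows that $\Pi\theta=0$. As $\theta$ has dense range, $\fS=0$, and $q$ is continuous on every $V_R$.

\emph{Step 3: Identification.} The rest is the usual K\"all\'en-Lehmann argument. The map
\[
f\mapsto\psi_f,\qquad\psi_f(t)=\int\Omega^{-1}\sin\big((t-t')\Omega\big)f(t')\,dt',
\]
is a continuous, Poincar\'e covariant surjection of $C_c^\infty(\R^{1+d})$ onto $\cV_{\rm c}$, and it annihilates $(\partial_t^2+D)f$. By the Bochner-Schwartz theorem for forms \cite{gv}, a continuous translation-invariant form on $C_c^\infty(\R^{1+d})$ equals $\int|\hat f|^2d\rho$ for a unique positive tempered measure $\rho$. For the form $q(\psi_f)$ this measure is carried by the mass shell and is Lorentz invariant. On each sheet it is therefore a nonnegative multiple of $d^dk/\sqrt{k^2+\mu^2}$. Since $\psi_f^\pm=\pm i\int e^{\pm it\Omega}f(t)\,dt$, we obtain (\ref{ri}) on $\cV_{\rm c}$ with $a_\pm\ge0$. The same description shows that these forms are Poincar\'e invariant.

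The space $\cV_{\rm c}$ is dense in the other spaces, so the formula extends to them by continuity. Unless $a_+=a_-=0$, it is bounded on $\cV^s$ exactly when $s\ge\frac12$. On $\cV_{\rm S}$ and $\cV^s$ the vectors $\psi^+$ and $\psi^-$ can be prescribed independently, so definiteness means $a_\pm>0$. On $\cV_{\rm c}$ the range of the parameters is to be read with the following addition.
\end{pf}

\begin{stm}{Addendum to Theorem V}
For $\cV=\cV_{\rm c}$, and only then, the list (\ref{ri}) also includes the two boundary cases in which exactly one of $a_\pm$ is zero.
\end{stm}
\begin{pf}
We must show that a solution in $\cV_{\rm c}$ with $\psi^+=0$ or $\psi^-=0$ vanishes. The Fourier transforms $\hat u,\hat v$ of its Cauchy data are entire and satisfy $(k^2+\mu^2)\hat u^2=-\hat v^2$. Fix real $k_2,\dots,k_d$. As a function of $k_1$, the factor $k^2+\mu^2$ has a simple complex zero. Comparing the parities of the orders of vanishing there, we see that $\hat u$ and $\hat v$ vanish identically in $k_1$. Hence $\psi=0$.
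\end{pf}

Expanding (\ref{ri}) gives the two-parameter family of \cite{m1}, and $a_+=a_-=1$ gives Woodard's inner product.

Step~1 used only the Euclidean motions of the Cauchy data. For a Euclidean invariant form on $C_c^\infty(\R^d)^2$, Step~1 and (\ref{mei}) show that $\Pi\theta$ annihilates all spatial derivatives. It then depends only on the integrals of the two components, so it is continuous, and (\ref{sep}) gives $\fS=0$. Thus \emph{every Euclidean invariant form on $C_c^\infty(\R^d)^2$, $d\ge2$, is continuous.} This applies equally to massless fields and to time-dependent equations, such as the Klein-Gordon equation on a spatially flat FRW spacetime.

\section{Minisuperspace Wheeler-DeWitt Equation}

For the FRW models with a scalar field $\varphi$ of mass $m$ considered in \cite{m1}, the time variable is the logarithm $\alpha$ of the scale factor, and
\[
D=-\partial_\varphi^2+m^2e^{6\alpha}\varphi^2-\kappa e^{4\alpha},\qquad\kappa\in\{-1,0,1\}.
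\]
In the flat massless model $D=-\partial_\varphi^2$ is independent of $\alpha$. It is injective and has spectrum $[0,\infty)$. Theorem~III lists its invariant inner products, and singular terms are possible at every real frequency, including zero. By Theorem~IV none of these inner products makes $\cV^s$ complete when $s$ is finite, so a completion is unavoidable.

For $m>0$ the operator depends on $\alpha$. The prescription of \cite{m1} is then to take an inner product that is invariant for the operator frozen at an initial value $\alpha_0$, and to evaluate it on the Cauchy data at $\alpha_0$. The frozen operator has compact resolvent, and its lowest eigenvalue is $me^{3\alpha_0}-\kappa e^{4\alpha_0}$. By Theorems~III and~IV, this prescription can be carried out if and only if $\kappa e^{\alpha_0}<m$, and it then yields only inner products of type (\ref{old}). For the closed model, the restriction on the initial scale factor made in \cite{m1} is thus necessary for this prescription, even if discontinuous inner products are admitted.

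\section{Conclusion}

We have classified the invariant inner products on the solution spaces $\cV^s$ of a Klein-Gordon type equation, for every time-independent self-adjoint $D$, using only invariance and positivity. Arguments of Johnson's type confine a possible discontinuity to finitely many characters of the time-translation group. The small-divisor estimate of Lemma~3 shows that these characters are ordinary frequencies, and the field equation places their squares in the essential spectrum of $D$. We close with three remarks.
\begin{itemize}
\item[--] The singular terms are constructed with the axiom of choice, and we do not propose them as physical inner products. The classification shows when they need not be excluded by a separate postulate. This is so for confined systems and for Poincar\'e invariant massive fields. Even when they are present, the evolution in the completed space is strongly continuous by Theorem~II, so a self-adjoint Hamiltonian always exists.
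\item[--] Theorem~II does not require $D$ to be self-adjoint. It applies to any autonomous linear equation that is well posed in a Hilbert space and whose evolution operator grows at most polynomially in both time directions.
\item[--] For a general time-dependent $D$ there is no time-translation symmetry, and any inner product on the initial data can be transported by the evolution, as in Theorem~V of \cite{m1}. Apart from the statements in Sections~5 and~6, our results do not restrict this freedom.
\end{itemize}

\end{document}
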